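\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\uz}{\mathbf u_0}
\newcommand{\DD}{\mathcal D^2}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title[Sharp estimates for the Guillemin boundary problem]{Sharp Boundary Estimates for the Monge--Amp\`ere Equation in Simple Polytopes with Guillemin Boundary Conditions}
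\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove sharp Schauder estimates for the equation $\det D^2u=H/(l_1\cdots l_N)$ with the Guillemin boundary condition, on simple polytopes of every dimension. If $H\in C^{k,\alpha}$, with $k\ge0$ and $0<\alpha<1$, then $u-\sum l_i\log l_i$ is $C^{k+1,\alpha}$ up to the boundary, and its derivatives of order $k+2$, multiplied by the distance to the boundary, are $C^{0,\alpha}$. Earlier results covered smooth $H$, and the case $k=0$ in the plane. Existence, uniqueness, $C^1$ regularity and the two-sided Hessian bound require only that $H$ be Dini continuous. For $H\in C^{0,\alpha}$ we also find the optimal modulus of continuity of $(D^2u)^{-1}$: it is $t^\alpha$ in the plane and $t^\alpha\log(1/t)$ in higher dimensions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

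Calabi's problem of finding a canonical metric in a K\"ahler class leads to equations of Monge--Amp\`ere type. On a toric manifold these become equations for a convex function of real variables. An invariant K\"ahler metric is described by its symplectic potential $u$, which lives on the moment polytope
\[
P=\{x\in\R^n:\ l_i(x)>0,\ i=1,\dots,N\},
\]
where the $l_i$ are affine. Guillemin \cite{G} identified the singularity that smoothness of the metric imposes: $u$ must differ from
\[
\uz=\sum_{i=1}^N l_i\log l_i
\]
by a function that is smooth on $\overline P$. Abreu \cite{Ab} expressed the scalar curvature, up to normalization, as $-\sum\partial_i\partial_ju^{ij}$, where $(u^{ij})=(D^2u)^{-1}$. The resulting fourth-order equation is the basis of Donaldson's existence theorem for constant scalar curvature metrics on toric surfaces \cite{D}; for general K\"ahler manifolds see Chen and Cheng \cite{ChCh}. It splits into a Monge--Amp\`ere equation and a linearized Monge--Amp\`ere equation, and the first of these has the form
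\begin{equation}\label{MA}
\det D^2u=\frac{H}{l_1\cdots l_N}\qquad\text{in }P .
\end{equation}

This paper determines how the regularity of $u-\uz$ depends on that of $H$. We assume that $P$ is bounded, that the sets $F_i=\overline P\cap\{l_i=0\}$ are its distinct facets, and that $H$ is continuous and positive on $\overline P$. Guillemin's condition forces two more hypotheses \cite{R,HS}, which we also assume throughout. The polytope is \emph{simple}, meaning that exactly $n$ of the functions, say $l_{i_1},\dots,l_{i_n}$, vanish at each vertex $\nu$. Moreover,
\begin{equation}\label{compat}
H(\nu)=\det(Dl_{i_1},\dots,Dl_{i_n})^2\prod_{l_j(\nu)\ne0}l_j(\nu)\qquad\text{at every vertex }\nu .
\end{equation}
The values of $u$ can be prescribed only at the vertices. We write $d=\dist(\cdot,\partial P)$.

For smooth data the problem was solved in the plane by Rubin \cite{R} away from the vertices and by Huang \cite{H} at the vertices. Huang and Shen then treated all dimensions.

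\begin{theorem}[\cite{R,H,HS}]\label{thm:smooth}
If $H\in C^\infty(\overline P)$, then for any prescribed vertex values there is a unique convex solution of \eqref{MA} with $u-\uz\in C^\infty(\overline P)$.
\end{theorem}

These proofs differentiate $H$. The closest predecessor of the present work is the paper of Bayrami, Seyyedali and Talebi, who treated H\"older data on polygons and left the case $n\ge3$ open.

\begin{theorem}[\cite{BST}]\label{thm:BST}
Let $n=2$ and $0<\alpha<1$. The solutions in Theorem~\ref{thm:smooth} satisfy
\[
C^{-1}D^2\uz\le D^2u\le CD^2\uz,\qquad \|u-\uz\|_{C^{1,\alpha}(\overline P)}\le C,\qquad |D^2(u-\uz)|\le Cd^{\alpha-1},
\]
with $C$ depending on $P$, $\alpha$, $\min H$, $\|H\|_{C^{0,\alpha}}$ and $\|u\|_{C^0}$.
\end{theorem}

We prove the corresponding statement in every dimension and at every order of differentiability. We use a weak form of the boundary condition, which does little more than fix the coefficients of the terms $l_i\log l_i$.

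\begin{definition}\label{def:sol}
A \emph{Guillemin solution} is a convex Alexandrov solution $u\in C(\overline P)$ of \eqref{MA} such that the modulus of continuity of $u-\uz$ is $o(t\log(1/t))$ as $t\to0$.
\end{definition}

\begin{theorem}[Main Result]\label{thm:main}
Let $n\ge1$ and $k\ge0$ be integers, let $0<\alpha<1$, and let $H\in C^{k,\alpha}(\overline P)$. For any prescribed vertex values there is exactly one Guillemin solution $u$. It satisfies
\begin{equation}\label{hess}
C^{-1}D^2\uz\le D^2u\le CD^2\uz\qquad\text{in }P,
\end{equation}
\begin{equation}\label{schauder}
\|u-\uz\|_{C^{k+1,\alpha}(\overline P)}+\big\|d\,D^{k+2}(u-\uz)\big\|_{C^{0,\alpha}(\overline P)}\le C,
\end{equation}
\begin{equation}\label{rate}
|D^{k+2}(u-\uz)|\le Cd^{\alpha-1}\qquad\text{in }P.
\end{equation}
The constant depends only on the $l_i$, $k$, $\alpha$, $\min H$, $\|H\|_{C^{k,\alpha}(\overline P)}$ and a bound for the vertex values.
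\end{theorem}

The first part of this theorem holds for a larger class of data.

\begin{theorem}[Dini version of the Main Result]\label{thm:dini}
Suppose that $H$ has a concave modulus of continuity $\omega$ with $\int_0^1\omega(t)\,dt/t<\infty$. For any prescribed vertex values there is exactly one Guillemin solution $u$. It belongs to $C^2(P)$ and satisfies \eqref{hess}, and $u-\uz\in C^1(\overline P)$ with $\|u-\uz\|_{C^1(\overline P)}\le C$. The constant $C$ and the modulus of continuity of $D(u-\uz)$ depend only on the $l_i$, $\omega$, $\min H$, $\max H$ and a bound for the vertex values.
\end{theorem}

The examples in Section~\ref{sec:ex} show that these results are sharp. The exponents in \eqref{schauder} and \eqref{rate} cannot be raised. For every concave $\omega$ that is not Dini, $u-\uz$ may fail to be Lipschitz. If $n\ge2$, a Lipschitz $H$ need not give $u-\uz\in C^{1,1}$.

One might hope for more, namely that the matrix $(D^2u)^{-1}$, which is the metric on the torus fibres, is as regular as $H$. For $H\in C^{0,\alpha}$ this holds in the plane and fails, by exactly one logarithm, in higher dimensions.

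\begin{theorem}\label{thm:inverse}
Let $H\in C^{0,\alpha}(\overline P)$, $0<\alpha<1$, and let $G=(D^2u)^{-1}$. With $C$ as in Theorem~\ref{thm:main} for $k=0$,
\begin{equation}\label{logmod}
|G(x)-G(y)|\le C|x-y|^\alpha\log\big(2+|x-y|^{-1}\big)\qquad(x,y\in P).
\end{equation}
If $n\le2$, the logarithm can be omitted. For every $n\ge3$ and every $\alpha$ there is an example in which \eqref{logmod} is attained, up to a constant factor, along a sequence with $|x-y|\to0$.
\end{theorem}

For comparison, solutions of the Dirichlet problem on a smooth uniformly convex domain gain two derivatives over a positive right-hand side. This is due to Caffarelli, Nirenberg and Spruck \cite{CNS} for smooth data, and to Trudinger and Wang \cite{TW} and Savin \cite{S} for H\"older data. Equation \eqref{MA} is instead modelled at a corner on the degenerate operator $\sum x_i\partial_i^2$. Operators of this kind have a Schauder theory in the H\"older spaces of the metric $\sum dx_i^2/x_i$; see \cite{DH,BP,EM}. Those spaces record only half of the normal regularity of $H$, and lead to the exponent $\alpha/2$. The same halving occurs when a $C^{2,\alpha}$ estimate is transferred from the toric manifold to the polytope. In addition, estimates for the complex equation with H\"older density, such as that of Li, Wang and Zheng \cite{LWZ}, take the density as given, whereas here it involves $D(u-\uz)$.

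There are thus two obstacles. The first is to control the Hessian without the planar tools used in \cite{BST}, such as Heinz's strict convexity theorem and the quasilinear equation produced by the partial Legendre transform. Like Rubin and Huang--Shen, we build the solution one face at a time. Near a facet $\{x_1=0\}$ we compare $u$ with $u(0,x')+x_1\log x_1$. A barrier, which localizes those of \cite{H,BST}, shows that the difference is $O(x_1)$, and Caffarelli's theory then gives \eqref{hess}. The quotient of the difference by $x_1$ is continuous. Along the facet this follows by Krylov's boundary argument \cite{K}. At the corners we use a barrier built on $\sqrt{x_1x_2}$; geometric means of the coordinates are also used as barriers in \cite{HS}.

The second obstacle is to reach the Euclidean exponent. By a classical theorem of Bernstein it suffices to estimate the pure derivatives $\partial_i^{k+2}$, one direction at a time. We freeze the coefficients in the variable $x_1$ only. The resulting operator commutes with the semigroup generated by $x_1\partial_1^2+b\partial_1$, and the maximum principle gives an estimate that needs no regularity in the other variables. The explicit form of this semigroup was used for Schauder estimates by Bass and Perkins \cite{BP}. For uniformly elliptic equations, Schauder estimates in some of the variables were studied in \cite{DK,TiW}. The nonlinear error terms are products of factors that vanish on the facet, so the estimate can be iterated. We use neither Theorem~\ref{thm:smooth} nor Theorem~\ref{thm:BST}, and both follow from Theorem~\ref{thm:main}.

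Section~\ref{sec:prelim} sets up the induction on the dimension. Sections~\ref{sec:facet} and~\ref{sec:corner} contain the estimates near facets and corners, and Section~\ref{sec:dini} proves Theorem~\ref{thm:dini}. Section~\ref{sec:sharp} proves Theorem~\ref{thm:main} and the estimates in Theorem~\ref{thm:inverse}. Section~\ref{sec:ex} gives the examples. The linear estimate and Bernstein's lemma are proved in Appendices~\ref{app:linear} and~\ref{app:calc}.

\section{Preliminaries}\label{sec:prelim}

Until the end of Section~\ref{sec:dini}, $H$ is as in Theorem~\ref{thm:dini}. Enlarging $\omega$, we assume $\omega(t)\ge\sqrt t$. Put
\[
\omega_1(t)=\int_0^t\frac{\omega(s)}s\,ds,\qquad \eta(t)=\int_0^t\omega_1(s)\,ds .
\]
Then $\omega\le\omega_1$, $t\eta''=\omega$ and $0\le\eta\le t\omega_1$. The letters $c,C$ denote positive constants, and $\sigma$ denotes a modulus of continuity. They depend only on the data and may change from line to line. Each $\sigma$ below is obtained from $\omega_1$ and from the modulus in Theorem~\ref{thm:known}(c) by finitely many sums, multiples, powers and compositions. Hence
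\begin{equation}\label{power}
\text{if $H$ is H\"older continuous, then $\sigma(t)\le Ct^\gamma$ for some $\gamma>0$.}
\end{equation}

\subsection{Known results}
We use the standard facts on Alexandrov solutions \cite[Chapter~1]{Gu}: the comparison principle, stability under locally uniform convergence, and the fact that they are viscosity solutions when the density is continuous. We also need the following.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item[(a)] \textup{(\cite{Ha})} Let $\Omega$ be a bounded convex domain, $g\in C(\overline\Omega)$ convex, and $f\ge0$ integrable. There is a convex Alexandrov solution $u\in C(\overline\Omega)$ of $\det D^2u=f$ with $u=g$ on $\partial\Omega$.
\item[(b)] \textup{(\cite{C1})} Let $u$ be convex in an open convex set $\Omega$, with $\det D^2u$ locally bounded between positive constants, and let $\ell$ be a supporting affine function. If $\{u=\ell\}$ has more than one point, it has no extreme point in $\Omega$.
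\item[(c)] \textup{(\cite{C2,W1,JW})} Let $u$ be a strictly convex solution of $\det D^2u=f$ in $B_{1/2}$, where $|u|\le M$, $M^{-1}\le f\le M$ and $f$ is Dini continuous. Then $u\in C^2$. In $B_{1/4}$ we have $C^{-1}I\le D^2u\le CI$, and $D^2u$ has a modulus of continuity, of H\"older type if that of $f$ is. The constant and the modulus depend only on $n$, $M$, the modulus of continuity of $f$ and the modulus of strict convexity of $u$.
\end{enumerate}
\end{theorem}

\subsection{Vertex charts}
The $n$ functions $l_i$ that vanish at a vertex $\nu$ form affine coordinates, which we call $x_1,\dots,x_n$. Let $\UU$ be $\overline P$ with the facets not containing $\nu$ removed. It is relatively open in $[0,\infty)^n$, and these sets cover $\overline P$. In $\UU$ we write
\[
u=\sum_{i=1}^nx_i\log x_i+v,\qquad \DD z=\big(\sqrt{x_ix_j}\,z_{ij}\big)_{i,j},\qquad W=\DD u=I+\DD v .
\]
The function $v$ differs from $u-\uz$ by a fixed smooth function on $\UU$. Equation \eqref{MA} becomes
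\begin{equation}\label{local}
\det W=h,
\end{equation}
where $h$ is $H$ times a fixed smooth positive function, and \eqref{compat} says that $h(0)=1$. The bound \eqref{hess} says that $C^{-1}I\le W\le CI$ locally in every chart.

By compactness it suffices to prove estimates near each point $p$ of each chart. ``Near $p$'' means on a small box $\{x\in[0,\infty)^n:\max|x_i-p_i|<\delta\}$ with closure in $\UU$, on which $x_i$ is bounded below whenever $p_i>0$. The box and the constants may depend on $p$ and on the data, and we shrink the box without comment.

\subsection{Construction of the solution}
For a face $F=\bigcap_{i\in I}F_i$, complete $(l_i)_{i\in I}$ to affine coordinates $(l_I,y)$, with Jacobian determinant $J$. The \emph{face equation} is
\[
\det D^2_yu=J^{-2}H\Big/\prod_{j\notin I}l_j\qquad\text{in the relative interior of }F .
\]
It does not depend on the choice of $y$. Since $P$ is simple, each $l_j$ with $j\notin I$ either defines a facet of $F$ or is positive on $F$. So the face equation has the form \eqref{MA} on the simple polytope $F$, it inherits \eqref{compat}, and its own face equations are among those of $P$. In a chart, the equation on $\{x_1=0\}$ is \eqref{local} in the variables $x'=(x_2,\dots,x_n)$, with right-hand side $h(0,x')$.

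Starting from the vertex values, we define $u$ on the faces of dimension $1,2,\dots,n$ in turn. On each face it is the convex solution of the face equation whose boundary values are those already constructed.

\begin{proposition}\label{prop:ind}
This construction is possible. It gives $u\in C^2(P)\cap C(\overline P)$ with $|u|\le C$, and near each point of each chart:
\begin{enumerate}
\item[(i)] $|Dv|\le C$ and $C^{-1}I\le W\le CI$;
\item[(ii)] $Dv$ and $W$ extend to the boundary with modulus of continuity $\sigma$;
\item[(iii)] on $\{x_1=0\}$ we have $W=\diag(1,W')$, where $W'$ is the corresponding matrix for that facet, and similarly on the other facets.
\end{enumerate}
\end{proposition}

The proof is by induction on $n$ and ends in Section~\ref{sec:dini}. There is nothing to prove for $n=0$. \emph{We assume the proposition in dimension $n-1$.} It provides a continuous function $g$ on $\partial P$ such that, on each facet, $g$ is convex and $g-\uz$ is bounded in $C^1$. The barrier $\psi$ in the next proof is taken from \cite{R,HS}.

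\begin{lemma}\label{lem:dirichlet}
There is a convex Alexandrov solution $u\in C(\overline P)$ of \eqref{MA} with $|u|\le C$ and
\begin{equation}\label{sigma0}
|u(x)-g(y)|\le\sigma_0(|x-y|)\qquad(x\in\overline P,\ y\in\partial P),
\end{equation}
where the modulus $\sigma_0$ depends only on the data.
\end{lemma}

\begin{proof}
Fix $y\in F_i$ and $\eps>0$. The tangent plane of $g|_{F_i}$ at a nearby point of the relative interior gives an affine $\ell$ with $\ell\le g$ on $F_i$, $\ell(y)\ge g(y)-\eps$ and $|D\ell|\le C_\eps$. Every $x\in\overline P$ is within $Cl_i(x)$ of $F_i$. Therefore $\ell-\eps-K_\eps l_i\le g$ on $\partial P$ for a large $K_\eps$.

Let $\hat g$ be the supremum of all affine functions that lie below $g$ on $\partial P$. We have shown that $\hat g=g$ on $\partial P$ and that $\hat g$ satisfies the lower bound in \eqref{sigma0}. The upper bound follows from convexity, on writing $x=(1-t)y'+tx_0$ with $x_0\in P$ fixed, $y'\in\partial P$ and $t\le Cd(x)$.

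Let $\Pi=l_1\cdots l_N$ and $\psi=-A\Pi^{1/(2N)}$. By the Cauchy--Schwarz inequality,
\[
D^2\psi\ge\frac A{4N}\Pi^{1/(2N)}\sum_il_i^{-2}Dl_i\otimes Dl_i .
\]
Since $P$ is simple, $\det D^2\psi\ge cA^n\Pi^{n/(2N)-2}\ge H/\Pi$ for large $A$. By Theorem~\ref{thm:known}(a) we can solve $\det D^2u_m=\min(m,H/\Pi)$ with boundary values $g$. The $u_m$ decrease and satisfy $\hat g+\psi\le u_m\le\hat g$. Their limit is the required solution.
\end{proof}

The modulus $\sigma_0$ will affect only constants, so it plays no part in \eqref{power}.

\section{Regularity near a Facet}\label{sec:facet}

In this section and the next, $p$ is a point of a chart with $p_1=0$. It may lie on other facets as well. Put
\[
\bar u=u(0,x')+x_1\log x_1,\qquad w=u-\bar u=v(x)-v(0,x'),\qquad q=w/x_1 .
\]
By induction, $W_0=\DD\bar u=\diag(1,W')$ is bounded above and below, has modulus $\sigma$, and has determinant $h(0,x')$. Let $\Sigma$ be the union of the facets $\{x_j=0\}$, $j\ge2$. The direction $e_1$ is tangent to each of them, and $q=\int_0^1v_1(tx_1,x')\,dt$ there. Hence, again by induction,
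\begin{equation}\label{qSigma}
q|_\Sigma\ \text{is bounded and has modulus $\sigma$ near $p$.}
\end{equation}

\subsection{The Lipschitz estimate}

\begin{lemma}\label{lem:lip}
Near $p$ we have $|w|\le Cx_1$. Moreover, $u-\uz$ is Lipschitz on $\overline P$ with constant $C$.
\end{lemma}

\begin{proof}
Fix a small $s_0\le1$ and a point $(0,a')$ near $p$. Let $s=|x'-a'|$, and let $\Omega$ be the part of the open orthant where $s<s_0$ and $x_1<\delta$. Consider
\[
\phi=Ax_1-B\eta(x_1)+\eps\big(s^4-Ks^2x_1\log x_1\big),\qquad M=W_0^{-1/2}(\DD\phi)W_0^{-1/2}.
\]
We choose $B,K,\eps,\delta,A$ in this order. Take $B\ge1$ such that $|\log h(x)-\log h(0,x')|\le B\omega(x_1)/2$. For $j,l\ge2$,
\[
M_{11}=-B\omega(x_1)-\eps Ks^2,\quad |M_{1j}|\le C\eps Ks\sqrt{x_1}\,|\log x_1|,\quad |M_{jl}|\le C\eps\big(s^2+Kx_1|\log x_1|\big).
\]
For a large fixed $K$ this gives, with the Hilbert--Schmidt norm,
\[
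\tr M\le-B\omega(x_1)-\eps s^2+Cx_1|\log x_1|,\qquad |M|^2\le C\big(B^2\omega(x_1)^2+\eps^2s^2+x_1\log^2x_1\big).
\]
Recall that $\omega(t)\ge\sqrt t$. For small $\eps$ and $\delta$ we obtain $|M|\le1/2$ and $\tr M+|M|^2\le-B\omega(x_1)/2$. Since $|\log\det(I\pm M)\mp\tr M|\le|M|^2$, the functions $\bar u\pm\phi$ are convex and
\[
\det D^2(\bar u+\phi)\le\det D^2u\le\det D^2(\bar u-\phi)\qquad\text{in }\Omega .
\]

We check that $|w|\le\phi$ on $\partial\Omega$. Decrease $\delta$ so that $|w|\le\eps s_0^4$ in $\Omega$, which is possible by \eqref{sigma0}. For large $A$ we have $\phi\ge Ax_1/2+\eps s^4$. This settles the parts $s=s_0$ and $x_1=0$. It also settles the part $x_1=\delta$ and, by \eqref{qSigma}, the part in $\Sigma$, once $A$ is large enough. The comparison principle gives $|w|\le\phi$ in $\Omega$. At $s=0$ this yields $|w(x_1,a')|\le Ax_1$.

The convex function $f(t)=u(t,x')$ now satisfies $|f(t)-f(0)-t\log t|\le Ct$. Its one-sided derivatives at $t$ lie between $(f(t)-f(0))/t$ and $(f(2t)-f(t))/t$, so they equal $\log t+O(1)$. Thus $|v_i|\le C$ near any point whose $i$th coordinate vanishes. Near any other point, $|v_i|\le C$ because $u$ is bounded and convex in $x_i$.
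\end{proof}

\subsection{The Hessian estimate}
Let $a\in P$ be near $p$, and suppose that $m=a_1$ is its smallest coordinate. Let $\ell$ be the tangent plane of $\bar u$ at $a$. We rescale by
\begin{equation}\label{rescale}
x_j=a_j(1+\kappa_jy_j),\qquad\kappa_j=\sqrt{m/a_j}\in(0,1],\qquad \tilde u(y)=\frac{u(x)-\ell(x)}m .
\end{equation}
Then $\tilde u_{ij}(y)=\sqrt{a_ia_j}\,u_{ij}(x)$, and
\begin{equation}\label{rescaledMA}
\det D^2\tilde u=h(x)\Big/\prod_j(1+\kappa_jy_j).
\end{equation}

\begin{proposition}\label{prop:hess}
The function $u$ is in $C^2(P)$ and satisfies \eqref{hess}. On compact subsets of $P$, $D^2u$ has a modulus $\sigma$. If $m$ is small, then $D^2\tilde u$ has modulus $\sigma$ in $B_{1/4}$, independently of $a$.
\end{proposition}

\begin{proof}
\textbf{STEP I (the interior).} By Theorem~\ref{thm:known}(c), we need a modulus of strict convexity on compact sets that depends only on the data. Suppose there is none. Then some sequence of solutions, with the same bounds on the data, converges to a function $u_\infty$ that agrees with a supporting affine function at two points of $P$. Since $u_\infty-\uz$ is Lipschitz, the subgradients of $u_\infty$ tend to infinity at $\partial P$. So the contact set is compact in $P$ and has an extreme point there. This contradicts Theorem~\ref{thm:known}(b).

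\step{STEP II (the boundary).} The function $\tilde u$ is defined where $|y|<c/\sqrt m$ and all $1+\kappa_jy_j>0$. Let $e_\kappa''(t)=1/(1+\kappa t)$ and $e_\kappa(0)=e_\kappa'(0)=0$. The bounds for $W_0$ and Lemma~\ref{lem:lip} give
\begin{equation}\label{growth}
c\sum_je_{\kappa_j}(y_j)-C(1+y_1)\le\tilde u\le C\sum_je_{\kappa_j}(y_j)+C(1+y_1),
\end{equation}
\begin{equation}\label{slope}
|\kappa_j\tilde u_j-\log(1+\kappa_jy_j)|\le C\qquad\text{almost everywhere}.
\end{equation}
We claim that, for small $m$, $\tilde u$ has a uniform modulus of strict convexity in $B_{1/2}$. Otherwise there is a sequence along which it degenerates, and $m\to0$ by STEP~I. Pass to a subsequence such that $\kappa_j\to\kappa_j^\infty$ and $\tilde u\to u_\infty$ locally uniformly in $\Omega_\infty=\bigcap_j\{1+\kappa_j^\infty y_j>0\}$. The limit agrees with a supporting affine function at two points. By \eqref{rescaledMA}, $\det D^2u_\infty$ is locally bounded between positive constants.

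Since $e_\kappa(t)\ge e_1(|t|)$ grows superlinearly, \eqref{growth} shows that the contact set is bounded. By \eqref{slope}, it stays away from each hyperplane $\{1+\kappa_j^\infty y_j=0\}$ with $\kappa_j^\infty>0$. So it is compact in $\Omega_\infty$, which again contradicts Theorem~\ref{thm:known}(b).

The right-hand side of \eqref{rescaledMA} has modulus $C\omega$ in $B_{1/2}$. Theorem~\ref{thm:known}(c) gives the modulus of $D^2\tilde u$, and two-sided bounds for $W(a)=D^2\tilde u(0)$. After relabelling the coordinates, this covers all points close to $\partial P$.
\end{proof}

\subsection{Oscillation of the quotient}
Since $\DD w=W-W_0$, subtracting the logarithms of the equations for $u$ and $\bar u$ gives
\begin{equation}\label{linear}
|\LL w|\le C\omega(x_1),\qquad \LL z=\tr(A\,\DD z),\qquad A=\int_0^1\big(tW+(1-t)W_0\big)^{-1}dt .
\end{equation}
Here $C^{-1}I\le A\le CI$, and $\LL x_1=0$. Put $\mu(x')=\min(1,x_2,\dots,x_n)$. The next lemma adapts the argument of Krylov \cite{K}; see also \cite[Theorem~9.31]{GT}.

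\begin{lemma}\label{lem:krylov}
Let $(0,a')$ be near $p$, with $\mu=\mu(a')>0$, and let
\[
Q_R=\{0<x_1<R^2,\ |x_j-a_j|<R\sqrt{a_j}\ \text{ for }j\ge2\}.
\]
Then $\osc_{Q_R}q\le\sigma(R/\sqrt\mu)$ for $R\le c\sqrt\mu$.
\end{lemma}

\begin{proof}
Put $x_1=R^2y_1$ and $x_j=a_j+R\sqrt{a_j}\,y_j$ for $j\ge2$. For small $c$ we have $1/2\le x_j/a_j\le2$ in $Q_{2R}$. Hence $R^2\LL$ becomes
\[
\tilde\LL=\tilde A^{11}y_1\partial_1^2+2\sum_{j\ge2}\tilde A^{1j}\sqrt{y_1}\,\partial_1\partial_j+\sum_{j,l\ge2}\tilde A^{jl}\partial_j\partial_l,\qquad C^{-1}I\le\tilde A\le CI .
\]
The function $\phi=y_1\big(1-2|y'|^2+(y_1/\delta)^{1/4}\big)$ satisfies $\tilde\LL\phi\ge c(y_1/\delta)^{1/4}-C\sqrt{y_1}$. Fix $\delta$ so small that this is nonnegative in $\Omega=\{0<y_1<\delta,\ |y'|<1\}$.

Let $q_-$ and $q_+$ be the infimum and supremum of $q$ on $Q_{2R}$, and let $o=q_+-q_-$. One of the nonnegative functions $y_1(q-q_-)$ and $y_1(q_+-q)$ is at least $o/2$ at $y=e_1$. Call it $z$. By \eqref{linear}, $|\tilde\LL z|\le C\omega(R^2y_1)$. The Krylov--Safonov Harnack inequality \cite[Theorem~4.3]{CC}, applied in $\{y_1>\delta/2\}$, gives
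\[
z\ge\kappa:=\big(co-C\omega(R^2)\big)_+\qquad\text{on }\{y_1=\delta,\ |y'|\le1\}.
\]
Compare $z$ with
\[
\frac\kappa{2\delta}\phi+C_1\big(R^{-2}\eta(R^2y_1)-y_1\omega_1(R^2)\big).
\]
The bracket is nonpositive, $\phi\le2\delta$, and $\phi\le0$ where $|y'|=1$ or $y_1=0$. So this function lies below $z$ on $\partial\Omega$. For large $C_1$, its image under $\tilde\LL$ is at least $\tilde\LL z$. Hence $z/y_1\ge co-C\omega_1(R^2)$ in $\Omega\cap\{|y'|<1/2\}$. Therefore, for a fixed small $\vartheta$,
\[
\osc_{Q_{\vartheta R}}q\le(1-c)\osc_{Q_{2R}}q+C\omega_1(R^2/\mu).
\]
Since $|q|\le C$, iteration \cite[Lemma~8.23]{GT} gives the lemma with $\sigma(t)=Ct^\gamma+C\omega_1(t)$ for some $\gamma>0$.
\end{proof}

\section{Regularity near the Corners}\label{sec:corner}

Lemma~\ref{lem:krylov} degenerates as we approach $\Sigma$. There we use the known values of $q$ on $\Sigma$. A single barrier treats all faces of codimension at least two.

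\begin{lemma}\label{lem:corner}
Let $j\ge2$, let $a\in\{x_1=x_j=0\}$ be near $p$, and define $\rho\ge0$ by
\[
\rho^2=x_1+x_j+\sum_{i\ne1,j}(x_i-a_i)^2 .
\]
Then $|w-q(a)x_1|\le\rho^2\sigma(\rho)$ near $p$.
\end{lemma}

\begin{proof}
The matrix $\DD\sqrt{x_1x_j}$ is nonpositive, with trace $-(x_1+x_j)/(4\sqrt{x_1x_j})\le-1/2$. Hence $\LL\sqrt{x_1x_j}\le-c$. Write $\nabla=(\sqrt{x_i}\,\partial_i)_i$. We have $\sqrt{x_1x_j}\le\rho^2$ and $|\nabla\sqrt{x_1x_j}|\le\rho$. For $0\le\beta\le1$ we also have
\[
|\nabla\rho^\beta|\le C\beta\rho^{\beta-1},\qquad|\LL\rho^\beta|\le C\beta\rho^{\beta-2},\qquad|\LL\rho^{2+\beta}|\le C\rho^\beta .
\]
Thus $\phi_\beta=\rho^\beta(\rho^2+K\sqrt{x_1x_j})$ satisfies $\LL\phi_\beta\le\rho^\beta\big(C-K(c-C\beta)\big)$. Fix $\gamma>0$ small and $K$ large. Then
\[
\LL\phi_\beta\le-\rho^\beta,\qquad\rho^{2+\beta}\le\phi_\beta\le C\rho^{2+\beta}\qquad\text{for }\beta\in\{0,\gamma\}.
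\]

Consider $z=w-q(a)x_1$ in the part of the open orthant where $\rho<\tau$, for small $\tau$. There $|\LL z|\le C\omega(\tau^2)$. On $\{x_1=0\}$ we have $z=0$. On $\Sigma$ we have $|z|\le\rho^2\sigma(\tau)$ by \eqref{qSigma}. On $\{\rho=\tau\}$ we have $|z|\le C\tau^2$ by Lemma~\ref{lem:lip}. The maximum principle gives
\[
|z|\le\sigma(\tau)\phi_0+C\tau^{-\gamma}\phi_\gamma\le C\rho^2\big(\sigma(\tau)+(\rho/\tau)^\gamma\big).
\]
At a given point, take $\tau=\sqrt\rho$.
\end{proof}

\begin{proposition}\label{prop:q}
If $x,y\in P$ are near $p$ and $x_1,\,y_1,\,|x'-y'|\le\tau$, then $|q(x)-q(y)|\le\sigma(\tau)$.
\end{proposition}

\begin{proof}
Since $q$ is bounded, we may assume that $\tau$ is small. If $\mu(x')\ge\sqrt\tau$, apply Lemma~\ref{lem:krylov} with $a'=x'$ and $R=2\sqrt\tau$.

Otherwise $\mu(x')$ and $\mu(y')$ are at most $2\sqrt\tau$. Choose $j\ge2$ with $x_j=\mu(x')$, and let $\bar x\in\Sigma$ be $x$ with $x_1$ and $x_j$ replaced by $0$. By Lemma~\ref{lem:corner}, there is $\eps\le\sigma(\tau)$ such that
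\[
|q(s,x')-q(\bar x)|\le(1+x_j/s)\,\eps^2\qquad\text{for }0<s\le2\sqrt\tau .
\]
Take $s=\max(x_1,\eps x_j)$. The right-hand side is then at most $2\eps$. If $s\ne x_1$, Lemma~\ref{lem:krylov} with $R^2=2\eps x_j$ gives $|q(x)-q(s,x')|\le\sigma(\sqrt{2\eps})$. In either case $|q(x)-q(\bar x)|\le\sigma(\tau)$. The same holds for $y$ and a point $\bar y\in\Sigma$. Since $|\bar x-\bar y|\le C\sqrt\tau$, \eqref{qSigma} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:dini}: the Dini Version of the Main Result}\label{sec:dini}

\begin{proof}[Proof of Proposition~\ref{prop:ind}]
Part (i) is contained in Lemma~\ref{lem:lip} and Proposition~\ref{prop:hess}. Define $W$ on the boundary by (iii). By induction this is consistent on the intersections of facets, and the boundary values so defined have modulus $\sigma$.

\step{STEP I (continuity of $W$).} Let $a$ and $m=a_1$ be as in \eqref{rescale}. For $|y|<1/4$ we have $|x-a|\le C\sqrt m$. Proposition~\ref{prop:q} gives
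\[
\big|w(x)/m-q(a)(1+y_1)\big|\le\sigma(m).
\]
The function inside the absolute value has Hessian $W(a)-W_0(a)$ at $y=0$. Its Hessian in $y$ has modulus $\sigma$ in $B_{1/4}$, by Proposition~\ref{prop:hess} and the induction hypothesis. By Taylor's formula, $|W(a)-W_0(a)|\le Ct^{-2}\sigma(m)+C\sigma(t)$ for $t<1/4$. Taking $t=\sigma(m)^{1/4}$, we get
\begin{equation}\label{Wbdry}
|W(a)-W(0,a')|\le\sigma(m)
\end{equation}
with a new modulus.

Now let $\tau=|x-a|$ be small. If $m\ge\sqrt\tau$, then $|y|\le\tau/m\le\sqrt\tau$, and Proposition~\ref{prop:hess} gives $|W(x)-W(a)|\le\sigma(\sqrt\tau)$. If $m<\sqrt\tau$, apply \eqref{Wbdry} at both points, each with its own smallest coordinate, and use the modulus on the boundary. This proves (iii), and (ii) for $W$.

\step{STEP II (continuity of $Dv$).} By (i), $|v_{1j}|\le C/\sqrt{x_1x_j}$ for all $j$. Let $\tau=|x-y|$ be small. If $x_1\ge\sqrt\tau$, integration gives $|v_1(x)-v_1(y)|\le C\tau^{1/4}$. Otherwise we use the identity
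\[
v_1(x)=q(x)+\frac1{x_1}\int_0^{x_1}s\,v_{11}(s,x')\,ds .
\]
By STEP~I, $|s\,v_{11}(s,x')|=|W_{11}(s,x')-1|\le\sigma(s)$. With Proposition~\ref{prop:q}, this gives $|v_1(x)-v_1(y)|\le\sigma(\tau)$. The other components of $Dv$ are treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dini}]
Proposition~\ref{prop:ind} gives a Guillemin solution $u$ with the stated estimates. Let $u^*$ be any Guillemin solution with the same vertex values. Put $G=(D^2u)^{-1}$. By \eqref{hess}, $\tr(GD^2\uz)\le C$, and $\tr G$ is bounded below outside any neighbourhood of the vertices.

Suppose that $\max(u^*-u)>0$. Fix $\eps>0$ so small that no vertex is a maximum point of $u^*-u+\eps|x|^2$. Let $\varphi=u-\eps|x|^2+\delta\uz$, with $\delta>0$. At distance $t$ along a segment from a boundary point into $P$, the function $-\delta\uz$ has increased by at least $c\delta t\log(1/t)$ for small $t$. The other terms of $u^*-\varphi$ have changed by $o(t\log(1/t))$. So $u^*-\varphi$ attains its maximum at a point $x_\delta\in P$, and $x_\delta$ stays away from the vertices as $\delta\to0$.

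At $x_\delta$ we have $D^2\varphi\ge0$ and $\det D^2\varphi\ge\det D^2u$. The arithmetic--geometric mean inequality gives
\[
0\le\tr(GD^2\varphi)-n\le-2\eps\tr G+C\delta,
\]
which is false for small $\delta$.

If $\min(u^*-u)<0$, use instead the convex function $\varphi=u+\eps|x|^2-\delta\uz$. At a minimum point of $u^*-\varphi$ we get
\[
1\ge\det(GD^2\varphi)\ge(1-C\delta)^n(1+2\eps\tr G),
\]
which is again false for small $\delta$. Hence $u^*=u$.
\end{proof}

\section{Sharp Boundary Regularity and the Completion of Theorem~\ref{thm:main}}\label{sec:sharp}

From now on $H$ is at least H\"older continuous, and $u$ is the solution constructed above. When we say that a function belongs to a space, we mean locally in the chart, with norm bounded in terms of the data.

\subsection{Square-root coordinates and estimates in one direction}
Put $x_i=r_i^2/4$ and $\hat z(r)=z(x)$. The function $\hat z$ is even in each $r_i$, and where all $r_i>0$,
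\begin{equation}\label{lift}
D^2\hat z=\DD z+\tfrac12\diag(z_1,\dots,z_n).
\end{equation}
We write $C_r^\gamma$ for the H\"older space in the variables $r\in[0,\infty)^n$. The gradient in $r'=(r_2,\dots,r_n)$ is $\nabla'z=(\sqrt{x_j}\,z_j)_{j\ge2}$.

Call $z$ \emph{admissible} if it is $C^1$ up to the boundary and $\hat z\in C^2$. By \eqref{lift}, the second condition says that $\DD z$ is continuous up to the boundary and that its $i$th row vanishes on $\{x_i=0\}$, for each $i$. By Proposition~\ref{prop:ind}, $v$ is admissible. We extend matrices such as $\DD z$, $W$ and $W^{-1}$ to the other orthants by multiplying the $(i,j)$ entry by the sign of $r_ir_j$. This preserves \eqref{lift} and the eigenvalues. It also preserves H\"older continuity, since the entries that change sign across a hyperplane vanish on it.

For $\beta\ge0$ and $0<\eps\le1$ define
\[
[f]_{\beta,\eps}=\sup_{x',\,s\ne t}\frac{|f(s,x')-f(t,x')|}{(s+t)^{\beta-\eps}|s-t|^\eps}.
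\]
Thus $[f]_{\beta,\beta}$ is the H\"older seminorm in $x_1$. We write $C^\beta_{x_1}$ and $C^{1,\beta}_{x_1}$ for the H\"older spaces in $x_1$, with norms taken uniformly in $x'$. On a bounded box that meets $\{x_1=0\}$, the following rules are immediate.
\begin{enumerate}
\item[(N1)] $[f]_{\beta',\eps'}\le C[f]_{\beta,\eps}$ if $\beta'\le\beta$ and $\eps'\le\eps$.
\item[(N2)] If $f\in C^\gamma_r$, then $[f]_{\gamma/2,\gamma}\le C$. If $|\partial_1f|\le Cx_1^{\beta-1}$ with $0<\beta\le1$, then $[f]_{\beta,1}\le C$.
\item[(N3)] If $f=0$ on $\{x_1=0\}$, then $[fg]_{\beta,\eps}\le[f]_{\beta,\eps}(\sup|g|+[g]_{0,\eps})$. If $g$ also vanishes there, then $[fg]_{\beta+\beta',\eps}\le2[f]_{\beta,\eps}[g]_{\beta',\eps}$.
\end{enumerate}
For $0<\beta<1$, let $\TT^\beta$ be the class of functions $f_0(x')+x_1\tilde f(x)$ with $f_0$ bounded and $\tilde f\in C^\beta_{x_1}$. Equivalently, $f$ is bounded and $[f-c(x')x_1]_{1+\beta,\beta}\le C$ for some bounded function $c$. This class is an algebra and contains $C^{1,\beta}_{x_1}$.

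We separate the first variable in the equation by writing
\[
W=\begin{pmatrix}1+x_1v_{11}&\sqrt{x_1}\,\zeta^t\\ \sqrt{x_1}\,\zeta&T\end{pmatrix},\qquad\zeta=\nabla'v_1,\qquad\theta=\sqrt{x_1}\,T^{-1}\zeta,\qquad S=\frac h{\det T}.
\]
When $n=1$ the blocks $T$ and $\zeta$ are absent and $\det T=1$. By \eqref{local}, $S$ is the Schur complement of $T$. That is,
\begin{equation}\label{schur}
x_1v_{11}=S-1+x_1\zeta^tT^{-1}\zeta,\qquad SW^{-1}=\begin{pmatrix}1&-\theta^t\\-\theta&ST^{-1}+\theta\theta^t\end{pmatrix}.
\end{equation}
Note that $x_1\zeta^tT^{-1}\zeta=\theta^tT\theta$.

Near a point $p$ with $p_1=0$, let $T_0=T(0,x')$ and $h_0=h(0,x')=\det T_0$. On $\{x_1=0\}$ we have $S=1$ and $\theta=0$. For an integer $b\ge0$ put
\[
\KK_bz=x_1z_{11}+bz_1+\sum_{j,l\ge2}(T_0^{-1})_{jl}\sqrt{x_jx_l}\,z_{jl}.
\]
The following estimate is proved in Appendix~\ref{app:linear}.

\begin{proposition}\label{prop:key}
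Let $p_1=0$ and $0<\gamma<1$. Let $z$ be admissible near $p$, with $z\in C^1$ and $\DD z\in C_r^\gamma$. Then, near $p$:
\begin{enumerate}
\item[(a)] if $\gamma\le\beta\le(1+\gamma)/2$ and $[\KK_bz]_{\beta,\gamma}\le C$, then $[x_1z_{11}]_{\beta,\gamma}\le C$, and in particular $|z_{11}|\le Cx_1^{\beta-1}$;
\item[(b)] if $0<\beta<1$, $\KK_bz\in\TT^\beta$ and $z,\nabla'z\in C^{1,\beta}_{x_1}$, then $[z_{11}]_{\beta,\beta}\le C$.
\end{enumerate}
\end{proposition}

From \eqref{schur} we obtain
\begin{equation}\label{K0}
\KK_0v=\frac{h-h_0}{\det T}+\Psi+\theta^tT\theta+\tr(I-T_0^{-1}),\qquad\Psi=\frac{\det T_0}{\det T}-1+\tr\big(T_0^{-1}(T-T_0)\big).
\end{equation}
The term $\tr(I-T_0^{-1})$ does not depend on $x_1$. As a function of $T$, $\Psi$ vanishes to second order at $T_0$. Therefore
\begin{equation}\label{Psi}
[\Psi]_{2\beta,\eps}\le C[T]_{\beta,\eps}^2 .
\end{equation}

\subsection{The case $k=0$}

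\begin{proposition}\label{prop:k0}
If $H\in C^{0,\alpha}$, then $W\in C^\alpha_r$, $v\in C^{1,\alpha}$, and $x_iv_{ii}\in C^\alpha_{x_i}$ for each $i$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:ind} and \eqref{power}, $W\in C_r^\gamma$ for some $\gamma\in(0,\alpha]$. We show how to improve any such $\gamma$.

\step{STEP I (pure second derivatives).} We claim that
\begin{equation}\label{pure}
x_iv_{ii}\in C^\gamma_{x_i},\qquad|v_{ii}|\le Cx_i^{\gamma-1}.
\end{equation}
Take $i=1$. The claim is clear if $p_1>0$, so let $p_1=0$. By (N2), $[T]_{\gamma/2,\gamma}$ and $[\theta]_{\gamma/2,\gamma}$ are bounded. So is $[h]_{\gamma,\gamma}$. Now \eqref{K0}, \eqref{Psi} and (N3) give $[\KK_0v]_{\gamma,\gamma}\le C$. Proposition~\ref{prop:key}(a), with $\beta=\gamma$, proves \eqref{pure}.

\step{STEP II (the gradient).} We claim that $Dv\in C_r^{\gamma'}$, where $\gamma'=2\gamma/(1+\gamma)$. Consider $v_1$. If $p_1>0$, it is Lipschitz in $r$. If $p_1=0$, then \eqref{pure} and the vanishing of $W_{1j}$, $j\ge2$, on the facet give
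\[
|\partial_{r_1}v_1|\le Cr_1^{2\gamma-1},\qquad|\nabla'v_1|\le Cx_1^{(\gamma-1)/2}.
\]
The first bound gives the exponent $\min(2\gamma,1)\ge\gamma'$ in $r_1$. Next let $x_1=y_1$, and let $\rho$ be the distance between $x$ and $y$ in the variables $r$. Moving both points by $\tau e_1$, we find
\[
|v_1(x)-v_1(y)|\le C\tau^\gamma+C\rho\,\tau^{(\gamma-1)/2}.
\]
The choice $\tau=\rho^{2/(1+\gamma)}$ proves the claim.

\step{STEP III (the Hessian).} Let $\gamma''=\min(\gamma',\alpha)$, so that $\gamma''\le2\gamma$. On a full ball in the variables $r$ we have
\[
W=I+D^2\hat v-\tfrac12\diag(v_i),\qquad\log\det W=\log h .
\]
Expand $\log\det$ at $W(r_0)$. The remainder is $O(|r-r_0|^{2\gamma})$, so
\[
\big|\tr\big(W(r_0)^{-1}(D^2\hat v(r)-D^2\hat v(r_0))\big)\big|\le C|r-r_0|^{\gamma''}.
\]
By the pointwise Schauder estimate for a constant-coefficient operator \cite[Theorem~8.1]{CC}, $\hat v$ differs from a quadratic polynomial by at most $C|r-r_0|^{2+\gamma''}$. This holds uniformly in $r_0$. Hence $\hat v\in C^{2,\gamma''}$ and $W\in C_r^{\gamma''}$.

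\medskip
The iterates of $\gamma\mapsto2\gamma/(1+\gamma)$ tend to $1$, so we reach $\gamma=\alpha$ in finitely many steps. Then \eqref{pure} shows that $v_i\in C^\alpha_{x_i}$ for each $i$. Lemma~\ref{lem:bernstein} gives $v\in C^{1,\alpha}$.
\end{proof}

\subsection{The inverse Hessian}

\begin{proof}[Proof of the estimates in Theorem~\ref{thm:inverse}]
In a chart, $G_{ij}=\sqrt{x_ix_j}\,(W^{-1})_{ij}$. It suffices to estimate increments in one variable, say $x_1$. If $p_1>0$, then $G\in C^\alpha_{x_1}$ because $W\in C_r^\alpha$. So let $p_1=0$.

By (N2) and (N3), $\theta\theta^t$, $\theta^tT\theta$ and $\sqrt{x_1}\,\theta$ belong to $C^\alpha_{x_1}$. By \eqref{schur} and Proposition~\ref{prop:k0}, so do $S$ and $\det T=h/S$. In view of the formula for $W^{-1}$ in \eqref{schur}, only $T$ remains. If $n\le2$, it is absent or equal to $\det T$, and we are done. In general we claim that
\begin{equation}\label{Tlog}
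|T(s,x')-T(t,x')|\le C\tau^\alpha\log(2+1/\tau),\qquad\tau=|s-t| .
\end{equation}

Write $\Delta f=f(s,\cdot)-f(t,\cdot)$, regarded as a function of $r'$, and let $Y=\Delta v$. By \eqref{lift}, $\Delta T=D^2Y-\frac12\diag(\Delta v_j)$. Hence, on a full ball,
\[
\tr(BD^2Y)=f:=\Delta\log\det T+\tfrac12\sum_{j\ge2}B_{jj}\Delta v_j,\qquad B=\int_0^1\big(T(t,\cdot)+\lambda\Delta T\big)^{-1}d\lambda .
\]
Both $B$ and $f$ are bounded in $C^\alpha_r$, and $|Y|+|f|\le C\tau^\alpha$. So $f$ has the modulus $\omega_f(\rho)=C\min(\rho,\tau)^\alpha$. The interior Schauder estimate for H\"older coefficients and a Dini right-hand side \cite{Bu,W2} gives, on a smaller ball,
\[
|D^2Y|\le C\Big(\sup|Y|+\sup|f|+\int_0^1\omega_f(\rho)\frac{d\rho}\rho\Big)\le C\tau^\alpha\log(2+1/\tau).
\]
This proves \eqref{Tlog}, and with it \eqref{logmod}.
\end{proof}

\subsection{Higher derivatives}
Let $k\ge1$ and $H\in C^{k,\gamma}$. Interior Schauder theory gives $u\in C^{k+2,\gamma}_{\rm loc}(P)$. Put $z=\partial_1^kv$. The blocks of $\DD z$ are $x_1z_{11}$, $\sqrt{x_1}\,\partial_1^k\zeta$ and $\partial_1^kT$. Differentiate the first identity in \eqref{schur} $k$ times in $x_1$, and collect the terms containing these blocks. The result is
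\begin{equation}\label{diffk}
\tr(SW^{-1}\DD z)+kz_1=R_k,
\end{equation}
where $R_k$ is a polynomial in
\begin{equation}\label{ingredients}
x_1,\qquad1/\det T,\qquad\partial_1^jh\ \ (j\le k),\qquad\partial_1^jT,\ \partial_1^j\zeta\ \ (j\le k-1).
\end{equation}
When $p_1=0$, this can be rewritten as
\begin{equation}\label{Kk}
\KK_kz=R_k+2\theta\cdot\sqrt{x_1}\,\partial_1^k\zeta-\tr\big((ST^{-1}-T_0^{-1}+\theta\theta^t)\,\partial_1^kT\big).
\end{equation}

\begin{lemma}\label{lem:reflect}
Let $k\ge0$ and $0<\gamma<1$. If $H\in C^{k,\gamma}$ and $v\in C^{k+1,\gamma}$, then $\partial_1^jv$ is admissible and $\DD\partial_1^jv\in C_r^\gamma$ for all $j\le k$.
\end{lemma}

\begin{proof}
For $k=0$ this is Proposition~\ref{prop:k0}. By induction it is enough to treat $z=\partial_1^kv$, $k\ge1$, assuming the result for $j<k$. All the quantities \eqref{ingredients} are then in $C^\gamma_r$. By \eqref{lift} and \eqref{diffk}, the $C^1$ function $\hat z$ solves
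\[
\tr(SW^{-1}D^2\hat z)=R_k-kz_1+\tfrac12\sum_iS(W^{-1})_{ii}z_i
\]
away from the hyperplanes $\{r_i=0\}$. This equation is uniformly elliptic, and its coefficients and right-hand side are $C^\gamma$ across the hyperplanes.

On a ball, let $Z$ be the classical solution with the boundary values of $\hat z$. For $\delta>0$, the functions $\pm(\hat z-Z)+\delta\sum_i(r_i^2+|r_i|)$ have no interior maximum. Indeed, they are strict subsolutions off the hyperplanes, and they have a convex corner on them. Letting $\delta\to0$ gives $\hat z=Z$. The interior Schauder estimate now gives $\hat z\in C^{2,\gamma}$.
\end{proof}

The next lemma improves the exponent between two integers. The one after it crosses an integer.

\begin{lemma}\label{lem:improve}
Let $k\ge1$ and $H\in C^{k,\alpha}$. If $v\in C^{k+1,\gamma}$ for some $\gamma\in(0,\alpha]$, then
\begin{equation}\label{goal}
v\in C^{k+1,\alpha},\qquad x_i\partial_i^{k+2}v\in C^\alpha_{x_i},\qquad|\partial_i^{k+2}v|\le Cx_i^{\alpha-1}\qquad(1\le i\le n).
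\end{equation}
\end{lemma}

\begin{proof}
Let $\beta=\min(\alpha,(1+\gamma)/2)$ and $z=\partial_1^kv$, and suppose first that $p_1=0$. By Lemma~\ref{lem:reflect}, $|\partial_1^jT|\le C$ and $|\partial_1^j\zeta|\le Cx_1^{(\gamma-1)/2}$ for $j\le k$. So, by (N1) and (N2), each quantity in \eqref{ingredients} is bounded and has bounded seminorm $[\,\cdot\,]_{\beta,\gamma}$. The same is then true of $R_k$.

Since $k\ge1$, $\zeta$ is bounded. It follows that $|\partial_1\theta|\le Cx_1^{-1/2}$, and hence
\[
[\theta]_{1/2,1}\le C,\qquad[ST^{-1}-T_0^{-1}+\theta\theta^t]_{1,1}\le C .
\]
Both of these functions vanish on $\{x_1=0\}$, as does $\sqrt{x_1}\,\partial_1^k\zeta\in C^\gamma_r$. By (N3), the second term on the right of \eqref{Kk} has bounded seminorm $[\,\cdot\,]_{(1+\gamma)/2,\gamma}$, and the third has bounded seminorm $[\,\cdot\,]_{1,\gamma}$. Thus $[\KK_kz]_{\beta,\gamma}\le C$, and Proposition~\ref{prop:key}(a) gives
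\[
[x_1z_{11}]_{\beta,\gamma}\le C,\qquad|z_{11}|\le Cx_1^{\beta-1}.
\]
If $p_1>0$, these two bounds follow directly from Lemma~\ref{lem:reflect}.

The same holds in every coordinate direction, so $v\in C^{k+1,\beta}$ by Lemma~\ref{lem:bernstein}. After finitely many repetitions we have $\gamma=\beta=\alpha$, and the last display gives \eqref{goal}.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $k\ge0$ and $H\in C^{k+1,\alpha}$. If $v\in C^{k+1,\lambda}$ for every $\lambda<1$, then $v\in C^{k+2,\beta}$ with $\beta=\min(\alpha,1/4)$.
\end{lemma}

\begin{proof}
Let $z=\partial_1^kv$. By Lemma~\ref{lem:reflect}, $\hat z\in C^{2,\lambda}$ for every $\lambda<1$, and so $\partial_1^jT\in C^\beta_{x_1}$ for $j\le k$. By Lemma~\ref{lem:bernstein} and symmetry, it suffices to show that $[z_{11}]_{\beta,\beta}\le C$. This is clear if $p_1>0$. For $p_1=0$ we verify the hypotheses of Proposition~\ref{prop:key}(b).

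\step{STEP I ($\nabla'z\in C^{1,\beta}_{x_1}$).} Regard
\[
Y=z(x_1+2\tau,x')-2z(x_1+\tau,x')+z(x_1,x')
\]
as a function of $r'$. It is bounded in $C^{2,\lambda}$, and $|Y|\le C\tau^{1+\lambda}$ because $z\in C^{1,\lambda}$. By interpolation,
\[
|\nabla'Y|\le C\tau^{(1+\lambda)^2/(2+\lambda)}\le C\tau^{5/4}
\]
for $\lambda$ close to $1$. A bounded continuous function whose second differences are $O(\tau^{5/4})$ is of class $C^{1,1/4}$. Hence $\nabla'z\in C^{1,\beta}_{x_1}$. Since $\partial_1\nabla'z=\partial_1^k\zeta$, we now have $\partial_1^j\zeta\in C^\beta_{x_1}$ for all $j\le k$.

\step{STEP II ($\KK_kz\in\TT^\beta$).} Suppose that $k\ge1$, and use \eqref{Kk}. The quantities \eqref{ingredients} lie in $C^{1,\beta}_{x_1}$, so $R_k\in\TT^\beta$. The matrix $ST^{-1}-T_0^{-1}$ lies in $C^{1,\beta}_{x_1}$ and vanishes on $\{x_1=0\}$. Since $\theta=\sqrt{x_1}\,T^{-1}\zeta$, each of the other two terms is $x_1$ times a function in $C^\beta_{x_1}$.

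Suppose that $k=0$, and use \eqref{K0}. The terms $(h-h_0)/\det T$ and $\theta^tT\theta=x_1\zeta^tT^{-1}\zeta$ are again $x_1$ times functions in $C^\beta_{x_1}$. As $H$ is Lipschitz, \eqref{Tlog} holds with every exponent less than $1$, and so $[T]_{3/4,3/4}\le C$. By \eqref{Psi} and (N1), $[\Psi]_{1+\beta,\beta}\le C$. Thus $\Psi\in\TT^\beta$.
\end{proof}

\subsection{Globalization and completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence, uniqueness and \eqref{hess} follow from Theorem~\ref{thm:dini}. We prove by induction on $k$ that \eqref{goal} holds whenever $H\in C^{k,\alpha}$, for every $\alpha\in(0,1)$. The case $k=0$ is Proposition~\ref{prop:k0}, together with \eqref{pure}. Assume the case $k$, and let $H\in C^{k+1,\alpha}$. Then $v\in C^{k+1,\lambda}$ for all $\lambda<1$. Lemma~\ref{lem:cross} gives $v\in C^{k+2,\beta}$, and Lemma~\ref{lem:improve} gives the case $k+1$. In particular $\|u-\uz\|_{C^{k+1,\alpha}(\overline P)}\le C$.

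It remains to estimate all the derivatives of order $k+2$. Away from $\partial P$ we use the interior estimates. Let $a\in P$ be near a boundary point, and let $m=\min_ia_i$, which is comparable to $d(a)$. By \eqref{goal}, on the cube $\max|x_i-a_i|<m/2$ the function $\partial_i^{k+2}v$ has $\alpha$-H\"older seminorm at most $C/m$ in the variable $x_i$. Let $Q$ be the Taylor polynomial of $v$ at $a$ of degree $k+1$. The function
\[
y\mapsto m^{-(k+1+\alpha)}(v-Q)(a+my)
\]
is bounded, and its pure derivatives of order $k+2$ have bounded $\alpha$-H\"older seminorms in their own variables. By Lemma~\ref{lem:bernstein} it is bounded in $C^{k+2,\alpha}$ near $y=0$. Scaling back,
\[
|D^{k+2}v|\le Cm^{\alpha-1},\qquad[D^{k+2}v]_{C^{0,\alpha}}\le C/m\qquad\text{in }B_{cm}(a).
\]
This proves \eqref{rate}. Since $d$ is Lipschitz, it also gives the H\"older bound for $d\,D^{k+2}v$ between $a$ and any $x$ with $|x-a|<cm$. If $|x-a|\ge cm$, both values are at most $C|x-a|^\alpha$ by \eqref{rate}. This proves \eqref{schauder}.
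\end{proof}

\section{Sharpness of the Estimates}\label{sec:ex}

\begin{example}[The exponent and the Dini condition]
On $P=(0,1)^n$, with defining functions $x_i$ and $1-x_i$, let $u=\uz+f(x_1)$. Then $H=1+x_1(1-x_1)f''(x_1)$. The choice $f=x_1^{k+1+\alpha}$ gives $H\in C^{k,\alpha}$, so the exponents in \eqref{schauder} and \eqref{rate} are optimal. The choice $f=|x_1-\frac12|^{2+\alpha}$ shows that $(D^2u)^{-1}$ need not be better than $C^{0,\alpha}$ when $H\in C^{0,\alpha}$.

Now let $\omega$ be a concave modulus that is not Dini, and take $f''=\omega(x_1)/x_1$. Then $H$ has modulus $C\omega$ and $f'=o(\log(1/x_1))$. So $u$ is a Guillemin solution, but $f'$ is unbounded.
\end{example}

In the next two examples, $P=(0,1)\times(-1,1)^{n-1}$. Let $u^\circ$ be a sum of functions of one variable with positive second derivatives, such that $u^\circ-\uz\in C^\infty(\overline P)$ and $u^\circ=x_1\log x_1+|x'|^2/2$ near the origin. We set $u=u^\circ+w$, where $w$ is Lipschitz and supported near the origin, and we define $H$ by \eqref{MA}. Near the origin, $H$ is a smooth positive multiple of $x_1\det D^2u=\det(I+M)$, where
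\[
M=\begin{pmatrix}x_1w_{11}&\sqrt{x_1}\,(D_{x'}w_1)^t\\ \sqrt{x_1}\,D_{x'}w_1&D^2_{x'}w\end{pmatrix}.
\]
In both examples $M$ is small, so $u$ is convex and is a Guillemin solution.

\begin{example}[The logarithm in Theorem~\ref{thm:inverse}]
Let $n\ge3$. Choose $\psi\in C_c^\infty(\{|x'|<1\})$ equal to $x_2x_3$ near $0$, and $\chi\in C_c^\infty((1/2,2))$ equal to $1$ near $1$. With $\eps_m=4^{-m}$ and $m_0$ large, put
\[
\psi_m(x')=\sum_{j=m}^{2m}4^{-j}\psi(2^jx'),\qquad w=\sum_{m\ge m_0}\eps_m^\alpha\,\chi(x_1/\eps_m)\,\psi_m(x').
\]
The Laplacian of $\psi$ is supported in an annulus. Therefore
\[
|\psi_m|\le C\eps_m,\quad|D\psi_m|\le C\eps_m^{1/2},\quad|D^2\psi_m|\le Cm,\quad|\tr D^2\psi_m|\le C,\quad|D^3\psi_m|\le C/\eps_m .
\]
The terms of $w$ are supported in disjoint slabs. In the $m$th slab,
\[
|M|+\eps_m|DM|\le Cm\eps_m^\alpha,\qquad|\tr M|+\eps_m|D\tr M|\le C\eps_m^\alpha .
\]
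Since $m^2\eps_m^\alpha$ is bounded, $f=\det(I+M)-1$ satisfies $|f|\le Cx_1^\alpha$ and $|Df|\le Cx_1^{\alpha-1}$. Hence $H\in C^{0,\alpha}(\overline P)$.

At $(\eps_m,0)$, the only nonzero entries of $M$ are $M_{23}=M_{32}=(m+1)\eps_m^\alpha$. At $(2\eps_m,0)$ we have $M=0$. Therefore
\[
|G_{23}(\eps_m,0)-G_{23}(2\eps_m,0)|\ge c\,\eps_m^\alpha\log(1/\eps_m).
\]
This completes the proof of Theorem~\ref{thm:inverse}.
\end{example}

\begin{example}[The endpoint $\alpha=1$]
Let $n=2$; products with intervals give examples for $n>2$. Choose $\psi\in C_c^\infty(\R^2)$ equal to $x_1x_2^2-x_1^2$ near $0$. With $j_0$ large, put
\[
w=\sum_{j\ge j_0}16^{-j}\psi(4^jx_1,2^jx_2).
\]
Then
\[
\det(I+M)=1+(x_1w_{11}+w_{22})+x_1(w_{11}w_{22}-w_{12}^2).
\]
The function $x_1\psi_{11}+\psi_{22}$ vanishes near $0$. So the linear term is a sum of uniformly Lipschitz functions whose supports have bounded overlap. With $\rho^2=x_1+x_2^2$, we have $|\partial_1^i\partial_2^lw|\le C_{il}\,\rho^{4-2i-l}\log(1/\rho)$. So the gradient of the quadratic term is $O(\rho^2\log^2\rho)$. Thus $H$ is Lipschitz, while $w_{11}\to-\infty$ at the origin.
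\end{example}

\appendix

\section{An estimate in one direction for a Keldysh-type operator}\label{app:linear}

Let $b\ge0$ be an integer, and let $B(x')$ be a continuous nonnegative symmetric matrix. Put
\[
\KK=x_1\partial_1^2+b\partial_1+L',\qquad L'=\sum_{j,l\ge2}B^{jl}(x')\sqrt{x_jx_l}\,\partial_j\partial_l .
\]

\begin{proposition}\label{prop:model}
Let $0<\eps<1$ and $\eps\le\beta<2$. Let $z$ be admissible, with compact support in $[0,\infty)^n$. Suppose that $[\KK z-c(x')x_1]_{\beta,\eps}\le1$ for some function $c$. Then
\begin{equation}\label{model1}
|z_{11}(s+\tau,x')-z_{11}(s,x')|\le Cs^{\beta-1-\eps}\tau^\eps\qquad(0<\tau\le s).
\end{equation}
If $\beta<1$, then also
\begin{equation}\label{model2}
|z_{11}(s,x')|\le Cs^{\beta-1}.
\end{equation}
The constant depends only on $b$, $\beta$ and $\eps$.
\end{proposition}

\begin{proof}
\textbf{STEP I (the semigroup).} Let $\pi_l(\mu)=e^{-\mu}\mu^l/l!$, with $\pi_l=0$ for $l<0$. Let $\Gamma_a$ be a gamma variable of shape $a$, with $\Gamma_0=0$. For $t>0$ and $s\ge0$ define
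\[
\PP_tf(s)=\sum_{l\ge0}\pi_l(s/t)\,\E f(t\Gamma_{l+b})=\E f(X).
\]
This is the classical semigroup of a squared Bessel process. The variable $X$ satisfies
\[
\log\E e^{\lambda X}=\frac{s\lambda}{1-\lambda t}-b\log(1-\lambda t),
\]
so its $j$th cumulant is $j!\,st^{j-1}+(j-1)!\,bt^j$. Hence $\PP_t$ maps affine functions to affine functions, and $\E(X-s)^4\le C(ts)^2$ for $t\le s$. Also, $\PP_tf\to f$ as $t\to0$ if $f$ is bounded and continuous.

Let $f=z(\cdot,x')$. Then $f\in C^1$, and $sf''$ is continuous and vanishes at $0$. Integration by parts gives, for integers $a\ge0$,
\[
\E f(t\Gamma_{a+1})-\E f(t\Gamma_a)=t\,\E f'(t\Gamma_{a+1}),\qquad\E\big[(\Gamma_a-a)f'(t\Gamma_a)\big]=\E\big[t\Gamma_af''(t\Gamma_a)\big].
\]
Using $\pi_l'=\pi_{l-1}-\pi_l$ and $\mu\pi_{l-1}=l\pi_l$, we obtain
\begin{equation}\label{generator}
\partial_t\PP_tf=\sum_l\pi_l(s/t)\,\E\big[(\Gamma_{l+b}-l)f'(t\Gamma_{l+b})\big]=\PP_t(sf''+bf').
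\end{equation}

\step{STEP II (derivative bounds).} We claim that, if $[f]_{\beta,\eps}\le1$ and $j\in\{2,3\}$, then
\begin{equation}\label{kernel}
|\partial_s^j\PP_tf(s)|\le Cm_j(t),\qquad m_j(t)=\begin{cases}s^{\beta-\eps}(ts)^{(\eps-j)/2},&t\le s,\\ t^{\beta-j},&t\ge s.\end{cases}
\end{equation}
With $\mu=s/t$,
\[
\partial_s^j\PP_tf=t^{-j}\sum_l\pi_l^{(j)}(\mu)\,\E f(t\Gamma_{l+b}),
\]
and subtracting a constant from $f$ does not change this sum.

If $\mu\le1$, subtract $f(0)$. Then $|\E f(t\Gamma_a)|\le t^\beta(a+1)^2$. Since $\pi_l^{(j)}$ is a fixed linear combination of $\pi_l,\dots,\pi_{l-j}$, the bound follows.

If $\mu\ge1$, subtract $f(s)$. The identity $\sum_l\pi_l(\mu+\xi)\pi_l(\mu+\xi')/\pi_l(\mu)=e^{\xi\xi'/\mu}$ gives $\sum_l(\pi_l^{(j)})^2/\pi_l=j!\,\mu^{-j}$. By the Cauchy--Schwarz inequality,
\[
|\partial_s^j\PP_tf(s)|\le C(ts)^{-j/2}\big(\E|f(X)-f(s)|^2\big)^{1/2}.
\]
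Now $|f(X)-f(s)|\le C\big(s^{\beta-\eps}|X-s|^\eps+|X-s|^\beta\big)$. The bound for the fourth moment gives \eqref{kernel}.

\step{STEP III (the maximum principle).} Fix $0<\tau\le s$. Let $\Lambda f$ denote either $f''(s)$ or $f''(s+\tau)-f''(s)$, and put $\Phi(t,x')=\Lambda\PP_tz(\cdot,x')$. For $t>0$, $\Lambda\PP_t$ is integration in $x_1$ against a signed measure of total variation at most $Ct^{-2}$. So $\Phi$ is admissible and compactly supported in $x'$, and it tends to zero uniformly as $t\to\infty$. The coefficients of $L'$ do not depend on $x_1$, so \eqref{generator} gives
\[
(\partial_t+L')\Phi=\Lambda\PP_t(\KK z).
\]
The functional $\Lambda\PP_t$ annihilates $c(x')x_1$. By \eqref{kernel}, the right-hand side is at most $M(t)$ in absolute value, where $M=Cm_2$ for the first choice of $\Lambda$, and $M=C\min(m_2,\tau m_3)$ for the second.

At a maximum point of an admissible function on the closed orthant, its matrix $\DD$ is nonpositive. Indeed, the rows with $x_j=0$ vanish, and in the remaining variables the maximum is interior. It follows that, for $\delta>0$, the functions
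\[
\pm\Phi-\int_t^{t_1}(M+\delta)
\]
attain their maxima over $[t_0,t_1]\times[0,\infty)^{n-1}$ at $t=t_1$. Letting $\delta\to0$ and then $t_1\to\infty$, we obtain
\[
|\Phi(t_0,x')|\le\int_0^\infty M(t)\,dt\qquad\text{for all }t_0>0 .
\]

If $\beta<1$, then $\int_0^\infty m_2\,dt=Cs^{\beta-1}$. For every $\beta<2$,
\[
\int_0^{\tau^2/s}m_2\,dt+\tau\int_{\tau^2/s}^\infty m_3\,dt\le Cs^{\beta-1-\eps}\tau^\eps+C\tau s^{\beta-2}\le Cs^{\beta-1-\eps}\tau^\eps .
\]
Thus \eqref{model1} and \eqref{model2} hold for $\PP_{t_0}z$, uniformly in $t_0$. As $t_0\to0$ they pass to $z$ in the sense of distributions, and hence pointwise.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $\chi$ be a smooth cutoff equal to $1$ near $p$, and take $B=T_0^{-1}$ on its support. Then
\[
\KK_b(\chi z)=\chi\,\KK_bz+2\chi_1x_1z_1+2T_0^{-1}\nabla'\chi\cdot\nabla'z+z\,\KK_b\chi .
\]

In case (a), $z$ and $x_1z_1$ are Lipschitz in $x_1$. Also $|\partial_1\nabla'z|\le Cx_1^{(\gamma-1)/2}$, because the first row of $\DD z\in C^\gamma_r$ vanishes on $\{x_1=0\}$. By (N1) and (N2), $[\KK_b(\chi z)]_{\beta,\gamma}\le C$. Apply Proposition~\ref{prop:model} with $\eps=\gamma$. The bounds \eqref{model1} and \eqref{model2} together give $[x_1z_{11}]_{\beta,\gamma}\le C$ near $p$.

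In case (b), all four terms belong to $\TT^\beta$. Apply Proposition~\ref{prop:model} with the exponents $(1+\beta,\beta)$. It gives $|z_{11}(s+\tau,x')-z_{11}(s,x')|\le C\tau^\beta$ for $\tau\le s$. Summing over dyadic intervals removes the restriction $\tau\le s$.
\end{proof}

\section{A calculus lemma}\label{app:calc}

The following fact is classical and goes back to S.~Bernstein. We include a proof because we use it up to the boundary of an orthant. It applies to other cubes by translation and scaling.

\begin{lemma}\label{lem:bernstein}
Let $m\ge1$ be an integer and $0<\alpha<1$. Let $z$ be continuous on $[0,2]^n$, with $|z|\le1$. Suppose that, for each $i$, on every line in $(0,2)^n$ parallel to $e_i$, $z$ is of class $C^m$ and $\partial_i^mz$ has $\alpha$-H\"older seminorm at most $1$. Then $\|z\|_{C^{m,\alpha}([0,1]^n)}\le C(n,m,\alpha)$.
\end{lemma}

\begin{proof}
Choose $\varrho\in C_c^\infty((0,1))$ with $\int\varrho=1$ and $\int s^j\varrho(s)\,ds=0$ for $1\le j\le m$. For $\tau\le1/2$ put
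\[
A_\tau z(x)=\int z(x+\tau y)\prod_i\varrho(y_i)\,dy .
\]
Taylor's formula, applied in one variable at a time, gives $|A_\tau z-z|\le C\tau^{m+\alpha}$ on $[0,3/2]^n$. The operators $A_\tau$ commute. So, for $\tau=2^{-j}$, the function
\[
z^{(j)}=A_{\tau/2}^2z-A_\tau^2z=(A_{\tau/2}+A_\tau)(A_{\tau/2}-A_\tau)z
\]
satisfies $|D^lz^{(j)}|\le C2^{j(l-m-\alpha)}$ on $[0,1]^n$ for $l\le m+1$. Hence the series $z=A_{1/2}^2z+\sum_{j\ge1}z^{(j)}$ converges in $C^m$, and
\[
|D^mz(x)-D^mz(y)|\le C\sum_{j\ge0}2^{-j\alpha}\min(1,2^j|x-y|)\le C|x-y|^\alpha.\qedhere
\]
\end{proof}

\end{document}
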